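\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\setlist[enumerate,1]{label={(\alph*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem{algorithm}[thm]{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\qc}{qc}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{A sharp threshold for the $n$-queens completion problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The completion threshold $\qc(n)$ is the largest $k$ such that every placement of at most $k$ non-attacking queens on an $n\times n$ chessboard extends to a placement of $n$. The best bounds known for large $n$ were $n/60\le\qc(n)\le 0.216n$. We prove that $\qc(n)/n$ converges, that its limit is also the threshold for the linear programming relaxation of the problem, and that this limit is at least $1/10$. Completions are built in two stages. We first solve, approximately, a harder problem in which a random set of diagonals is forbidden. We then spend these diagonals on absorbers. The main new step shows that anywhere below the fractional threshold, forbidding a small proportion of the diagonals costs only $o(n)$ queens.
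\end{abstract}

\maketitle

\section{Introduction}

A partial $n$-queens configuration is a set of mutually non-attacking queens on the $n\times n$ chessboard. A \emph{completion} of it is a set of $n$ mutually non-attacking queens that contains it.

Completion problems go back to Nauck, who in 1850 asked for the completions of two given queens on the ordinary board (see \cite{BS} for the history). Gent, Jefferson, and Nightingale \cite{GJN} showed that deciding whether a completion exists is NP-complete. Glock, Munh\'a Correia, and Sudakov \cite{GMS} introduced the extremal question: determine the largest $k=\qc(n)$ such that every partial configuration with at most $k$ queens has a completion. They proved that $n/60\le\qc(n)\le0.241n$ for large $n$. Nielsen \cite{Nielsen} recently lowered the upper bound to $0.216n$. To our knowledge the lower bound has not been improved, and it was not known whether $\qc(n)/n$ has a limit.

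The upper bound in \cite{GMS} comes from linear programming duality. A \emph{fractional completion} assigns non-negative weights to the unattacked squares, with total $1$ in every unoccupied row and column and at most $1$ in every diagonal. Let $\qc^*(n)$ be the largest $k$ such that every partial configuration with at most $k$ queens has a fractional completion. Then $\qc(n)\le\qc^*(n)$. One might expect a gap here, caused by parity or some other obstruction that the linear program cannot see. We show that asymptotically there is none.

\begin{thm}\label{thm:main}
There is a constant $\gamma$ with $1/10\le\gamma\le0.216$ such that
\[
\lim_{n\to\infty}\frac{\qc(n)}{n}=\lim_{n\to\infty}\frac{\qc^*(n)}{n}=\gamma .
\]
Moreover, for fixed $\alpha<\gamma$, every partial configuration with $k\le\alpha n$ queens has $n^{n-k-o(n)}$ completions.
\end{thm}

The inequality $\gamma\le0.216$ is Nielsen's bound. We do not determine the numerical value of $\gamma$.

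Our starting point is an idea of Luria and Simkin \cite{LS}, who used it to bound the number of $n$-queens configurations from below. (The order of growth was subsequently found by Simkin \cite{Simkin}, and the toroidal count by Bowtell and Keevash \cite{BK}.) They place almost all the queens while obeying the stricter rules of the toroidal board. This leaves many ordinary diagonals empty, and the empty diagonals allow local exchanges, called absorbers, that finish the job. The torus is not available to us, since the given queens may attack each other on it. Our stricter rule is to avoid a random set of diagonals. Reserving diagonals for augmenting paths is also the approach of \cite{GMS}, and Section~\ref{sec:absorbers} is a variant of the arguments in these two papers.

The difficulty is to show that the stricter problem can still be solved all the way up to $\gamma$, when we know neither $\gamma$ nor the extremal configurations. For this we surround the board with a thin border. Every row, column, and diagonal of the board crosses the border in the same number of squares, just as all lines of the torus have the same length. We use this in Section~\ref{sec:border} to show that a few extra queens on the border can block diagonals at a higher rate than rows and columns. Hence a configuration with no diagonals to spare would give a slightly larger one with no fractional completion.

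Section~\ref{sec:algorithm} describes the construction and Section~\ref{sec:rounding} provides the rounding tools. Section~\ref{sec:size} compares boards of different sizes, which gives the convergence, and Section~\ref{sec:perimeters} gives the constant $1/10$.

\subsection{Notation and terminology}

The board is $[n]^2$, where $[n]=\{1,\dots,n\}$. The square $(x,y)$ lies in row $x$, in column $y$, and in the two diagonals on which $x+y$ and $x-y$ are constant. Rows, columns, and diagonals are all called \textbf{lines}, and $\mL$ is the set of lines. Thus $|\mL|<6n$, and two lines share at most one square. Given a partial configuration $Q$, a line is \textbf{free} if it contains no queen of $Q$, and a square is \textbf{available} if its four lines are free. The set of free lines is $F_Q$.

We identify sets with their indicator functions and write $t_+=\max(t,0)$. The size of the board is always assumed to be large, and error terms are uniform over configurations, sets of lines, and the capacities defined below. An event holds \textbf{w.h.p.}\ if its probability is $1-o(1)$.

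\section{A randomized construction of completions}\label{sec:algorithm}

A \textbf{weighting} is a function $w:[n]^2\to[0,\infty)$. Its total is $|w|$, and its \textbf{load} $w(\ell)$ on a line $\ell$ is its sum over $\ell$. A \textbf{capacity} is a function $b:\mL\to[0,1]$. We call $w$ \textbf{$b$-feasible} if $w(\ell)\le b(\ell)$ for all $\ell$, and let $\nu^*(b)$ be the largest total of such a weighting. For $T\subseteq\mL$, let $\nu(T)$ be the largest size of a partial configuration that occupies only lines of $T$. The \textbf{deficiency} of $Q$ is
\[
\df(Q)=n-|Q|-\nu^*(F_Q)\ge 0.
\]
It vanishes exactly when $Q$ has a fractional completion.

For $\lambda:\mL\to[0,\infty)$ and a square $z$, let $\lambda(z)$ be the sum of $\lambda$ over the four lines through $z$. We call $\lambda$ a \textbf{cover} if $\lambda(z)\ge1$ for all $z$. By duality, $\nu^*(b)$ is the minimum of $\sum_\ell b(\ell)\lambda(\ell)$ over covers, and the minimum is attained with $\lambda\le1$.

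\begin{obs}\label{obs:basic}
\hfill
\begin{enumerate}
\item $\nu^*$ is monotone and concave, and $\nu^*(tb)=t\nu^*(b)$ for $t\in[0,1]$.
\item Every weighting $w$ satisfies $\nu^*(b)\ge|w|-\sum_\ell(w(\ell)-b(\ell))_+$.
\item If $Q$ occupies only lines of $T$, then $\nu^*(\mL\setminus T)\ge n+3|Q|-|T|-\df(Q)$.
\end{enumerate}
\end{obs}

\begin{proof}
Part (a) is immediate. For (b), remove the excess weight from one line at a time. For (c), apply (b) to an optimal $F_Q$-feasible weighting. It overloads only the $|T|-4|Q|$ free lines in $T$, each by at most $1$.
\end{proof}

The following algorithm takes a partial configuration $Q$ and a constant $p\in(0,1)$. Absorbers are defined in Section~\ref{sec:absorbers}.

\begin{algorithm}\label{alg}
\hfill
\begin{itemize}
\item Declare each free diagonal \textbf{reserved} with probability $p$, independently. Let $T$ be the set of free lines that are not reserved.
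\item Let $P$ be a largest partial configuration that occupies only lines of $T$.
\item While $Q\cup P$ misses some row $r$ and some column $c$, use an absorber for $(r,c)$ to replace four queens of $P$ by five. Abort if there is no absorber.
\end{itemize}
\end{algorithm}

\begin{definition}
A number $\alpha>0$ is \textbf{admissible} if the largest deficiency of a partial $n$-queens configuration with at most $\alpha n$ queens is $o(n)$.
\end{definition}

Theorem~\ref{thm:main} will follow from three propositions.

\begin{prop}\label{prop:complete}
Let $0<\alpha'<\alpha\le1/4$, with $\alpha$ admissible. For large $n$, every partial configuration with $k\le\alpha'n$ queens has at least $n^{n-k-o(n)}$ completions, and in particular at least one.
\end{prop}

\begin{prop}\label{prop:size}
Every positive $\alpha<\limsup_{n\to\infty}\qc^*(n)/n$ is admissible.
\end{prop}

\begin{prop}\label{prop:tenth}
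The number $1/10$ is admissible.
\end{prop}

\section{Rounding}\label{sec:rounding}

In this section we show that $\nu$ and $\nu^*$ differ by $o(n)$. This is an arithmetic analogue of the theorem of Haxell and R\"odl \cite{HR} on packings in dense graphs. We use two known results.

The first is the removal lemma of Kr\'al', Serra, and Vena \cite{KSV} and Shapira \cite{Shapira}, applied to the system $u=x+y$, $v=x-y$ modulo a prime between $5n$ and $10n$.

\begin{thm}\label{thm:removal}
For every $\eps>0$ there is $\xi>0$ with the following property for large $n$. If $T\subseteq\mL$ and at most $\xi n^2$ squares have all four of their lines in $T$, then one can delete at most $\eps n$ lines from $T$ so that no such square remains.
\end{thm}

The second is Kahn's fractional form \cite{Kahn} of the Frankl--R\"odl--Pippenger theorem. We state it for the hypergraph whose vertices are the lines and whose edges are the squares. In this hypergraph two vertices lie in at most one edge.

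\begin{thm}\label{thm:kahn}
For every $\eps>0$ there is $\xi>0$ such that if a weighting $w$ has all loads at most $1$ and all values at most $\xi$, then its support contains a partial configuration of size at least $(1-\eps)|w|$.
\end{thm}

\begin{lem}\label{lem:smooth}
For every $\eps>0$ there is $K\ge1$ such that, for large $n$, every capacity $b$ has a $b$-feasible weighting $w$ with $w\le K/n$ and $|w|\ge\nu^*(b)-\eps n$.
\end{lem}

\begin{proof}
Let $\mu\le n$ be the largest total of a $b$-feasible weighting bounded by $K/n$. By duality there is $\lambda:\mL\to[0,1]$ with
\[
\mu=\sum_\ell b(\ell)\lambda(\ell)+\frac Kn\sum_z(1-\lambda(z))_+ .
\]
Let $M=\lceil24/\eps\rceil$ and $\lambda'(\ell)=(\lceil M\lambda(\ell)\rceil+1)/M$. This function takes at most $M+1$ values. Call a square $z$ bad if $\lambda'(z)<1$. A bad square has $1-\lambda(z)>4/M$, so there are at most $Mn^2/(4K)$ of them.

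Consider a quadruple of values of $\lambda'$ whose sum is less than $1$. Apply Theorem~\ref{thm:removal}, with $\eps/(2(M+1)^4)$ in place of $\eps$, to the set of rows, columns, and diagonals of the two kinds that take these respective values. This is possible if $K$ is large in terms of $\eps$. Doing so for every such quadruple, we find at most $\eps n/2$ lines that together contain all the bad squares. Adding $1$ to $\lambda'$ on these lines gives a cover. Hence $\nu^*(b)\le\mu+12n/M+\eps n/2\le\mu+\eps n$.
\end{proof}

Lemma~\ref{lem:smooth} and Theorem~\ref{thm:kahn} together give
\begin{equation}\label{eq:round}
\nu(T)\ge\nu^*(T)-o(n)\qquad\text{for every }T\subseteq\mL .
\end{equation}
We also need to pass between capacities and random sets of lines.

\begin{lem}\label{lem:random}
Let $b$ be a capacity, and let $T$ contain each line $\ell$ with probability $b(\ell)$, independently. Then $\E\nu^*(T)\le\nu^*(b)$ and $\E\nu(T)\ge\nu^*(b)-o(n)$.
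\end{lem}

\begin{proof}
The first inequality is concavity. For the second, fix $\eps>0$. Replacing by $0$ all values of $b$ below $\eps$ lowers $\nu^*$ by at most $6\eps n$. So Lemma~\ref{lem:smooth} gives a $b$-feasible $w\le K/n$ with $|w|\ge\nu^*(b)-7\eps n$ that vanishes on every line with $b(\ell)<\eps$. On the support of $w$ define
\[
w'(z)=w(z)\prod_{\ell\ni z}\frac{\one[\ell\in T]}{b(\ell)},
\]
and set $w'=0$ elsewhere. Then $\E|w'|=|w|$, and $w'$ vanishes on lines outside $T$. Two squares of a line $\ell$ have no other line in common. Therefore, conditioned on $\ell\in T$, the load $w'(\ell)$ is a sum of at most $n$ independent variables in $[0,K\eps^{-4}/n]$, with mean $w(\ell)/b(\ell)\le1$. It follows that $\E(w'(\ell)-1)_+\le K\eps^{-4}n^{-1/2}$. By Observation~\ref{obs:basic}(b), $\E\nu^*(T)\ge|w|-o(n)$. Now apply \eqref{eq:round} and let $\eps\to0$.
\end{proof}

\section{Queens on a border}\label{sec:border}

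Here we analyze the first two steps of Algorithm~\ref{alg}. The goal is the following lemma.

\begin{lem}\label{lem:spare}
Let $0<\alpha'<\alpha\le1/4$, with $\alpha$ admissible. There is $p\in(0,1)$ with the following property. Let $Q$ be a partial configuration with at most $\alpha'n$ queens. Let $b$ equal $1$ on free rows and columns, $1-p$ on free diagonals, and $0$ on all other lines. Then $\nu^*(b)\ge n-|Q|-o(n)$.
\end{lem}

Set
\[
\eta=(\alpha-\alpha')/5,\qquad h=\lfloor\eta n\rfloor,\qquad N=n+2h,\qquad\theta=2h/N .
\]
We place $[n]^2$ at the center of the $N\times N$ board $\{1-h,\dots,n+h\}^2$. The squares outside $[n]^2$ form the \textbf{border}. A line of the large board is \textbf{old} if it meets $[n]^2$, and \textbf{new} otherwise. Every old line contains exactly $2h$ border squares, and every new diagonal contains at most $2h$.

\begin{clm}\label{clm:border}
There is $p=p(\eta)>0$ such that for every partial configuration $Q\subseteq[n]^2$, some weighting $w$ of the large board has load
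\begin{itemize}
\item $1$ on the lines occupied by $Q$ and on the new rows and columns,
\item $\theta$ on the free old rows and columns,
\item $\theta+p<1$ on the free old diagonals, and
\item at most $1$ on the new diagonals.
\end{itemize}
\end{clm}

\begin{proof}
Let $w_0$ equal $1-\theta$ on $Q$, $1/N$ on the border, and $0$ elsewhere. It has the required loads with $p=0$, and its load on each new diagonal is at most $\theta<1/2$. So it suffices to find a real function $g$ on the border, with values $O_\eta(1/n)$, whose load is $1$ on free old diagonals, $O_\eta(1)$ on new diagonals, and $0$ on all other lines. We then take $w=w_0+pg$ with $p$ small.

Let $s=\lfloor h/4\rfloor$. For $n<u\le2n$ and $n<x\le n+s$, let
\[
g_{u,x}=\sum_{i,j,l\in\{0,1\}}(-1)^{i+j+l}\,\one_{(x+(i+l)s,\;u-x+(j+l)s)} .
\]
All eight squares lie in the border. Summing over $j$, over $i$, and over $l$ shows, respectively, that $g_{u,x}$ has load $0$ on each row, on each column, and on each diagonal of constant difference. Since $(1-X)^2(1-X^2)=1-2X+2X^3-X^4$, its only non-zero loads are $1,-2,2,-1$, on the diagonals with sums $u$, $u+s$, $u+3s$, $u+4s$.

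Given $\varphi:\{n+1,\dots,2n\}\to\{0,1\}$, put $\psi(u)=0$ for $u\le n$, and define $\psi(u)$ for $n<u\le2n$ recursively by
\[
\psi(u)-2\psi(u-s)+2\psi(u-3s)-\psi(u-4s)=\varphi(u).
\]
Then $|\psi|\le6^{n/s+1}=O_\eta(1)$. Consider $s^{-1}\sum_{u,x}\psi(u)g_{u,x}$. Each square appears in at most eight terms, so its values are $O_\eta(1/n)$. Its load on the diagonal with sum $u$ is $\varphi(u)$ for $n<u\le2n$, and $O_\eta(1)$ for $u>2n$. All its other loads vanish.

This lets us prescribe the loads on one half of one family of old diagonals. Reflecting the board gives the same for the other three halves, and $g$ is a sum of four such functions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spare}]
Let $m=n-|Q|$ and take $w$ from Claim~\ref{clm:border}. Throughout the proof we work on the large board. The loads $t(\ell)=w(\ell)$ form a capacity, and summing them over the rows gives
\[
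|w|=N-(1-\theta)m=|Q|+2h+\theta m\le(\alpha-\eta)n .
\]
Let $T$ contain each line $\ell$ with probability $t(\ell)$, independently, and let $Q'$ be a largest partial configuration occupying only lines of $T$. Then $\E|T|=4|w|$, and $\E|Q'|\ge|w|-o(n)$ by Lemma~\ref{lem:random}. W.h.p.\ $T$ contains at most $\alpha N$ rows, in which case $|Q'|\le\alpha N$. As $\alpha$ is admissible, $\E\df(Q')=o(n)$. Observation~\ref{obs:basic}(c) now gives
\[
\E\nu^*(\mL\setminus T)\ge N+3|w|-4|w|-o(n)=(1-\theta)m-o(n).
\]
By the first part of Lemma~\ref{lem:random}, $\nu^*(1-t)\ge(1-\theta)m-o(n)$.

The capacity $1-t$ vanishes on the new rows and columns, so its feasible weightings are supported on $[n]^2$. On the old lines we have $1-t\le(1-\theta)b$, because $1-\theta-p\le(1-\theta)(1-p)$. Dividing by $1-\theta$ proves the lemma.
\end{proof}

\section{Absorbers}\label{sec:absorbers}

We now analyze the last step of Algorithm~\ref{alg} and prove Proposition~\ref{prop:complete}. Fix $Q$ with $k\le\alpha'n$ queens, let $m=n-k$ and $\kappa=1/4-\alpha'>0$, and take $p$ from Lemma~\ref{lem:spare}. Let $A$ be the set of squares available for $Q$, and let $A_p\subseteq A$ consist of those whose two diagonals are both reserved.

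\begin{definition}
Let $P\subseteq A$ be a partial configuration, and let $r$ and $c$ be a row and a column missed by $Q\cup P$. An \textbf{absorber} for $(r,c)$ is a sequence of distinct queens $(x_1,y_1),\dots,(x_4,y_4)\in P$ such that the squares
\[
(r,y_1),\quad(x_1,y_2),\quad(x_2,y_3),\quad(x_3,y_4),\quad(x_4,c)
\]
lie in $A_p$ and share no diagonal with each other or with a queen of $P$.
\end{definition}

Replacing the four queens by these five squares gives a partial configuration in $A$ that occupies $r$ and $c$, together with all the rows and columns occupied before. The absorbers of \cite{LS} are the analogous exchanges of one queen for two.

Let $X$ and $Y$ be sets of free rows and free columns, each of size at least $2$. The \textbf{perimeter} of $X\times Y$ consists of the $2(|X|+|Y|)-4$ squares whose row is the smallest or largest element of $X$, or whose column is the smallest or largest element of $Y$. The next observation is familiar from lower bounds for queen domination (see \cite{Cockayne}).

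\begin{obs}\label{obs:perimeter}
A diagonal contains at most two squares of a perimeter. In particular, at most $4|Q|$ squares of a perimeter are unavailable.
\end{obs}

\begin{proof}
Both coordinates are strictly monotone along a diagonal. So if three squares of $X\times Y$ lie on one diagonal, the middle one is not on the perimeter.
\end{proof}

\begin{clm}\label{clm:dense}
If $|X|,|Y|\ge n-3k-\kappa n$, then $|A\cap(X\times Y)|\ge3\kappa^2n^2$.
\end{clm}

\begin{proof}
We have $|X|,|Y|\ge n/4+2\kappa n$ and $|X|+|Y|\ge2k+6\kappa n$. Peel off $\lfloor\kappa n\rfloor$ successive perimeters. Each has at least $4k+4\kappa n-4$ squares, of which at least $4\kappa n-4$ are available.
\end{proof}

\begin{clm}\label{clm:typical}
W.h.p.\ the following hold.
\begin{enumerate}
\item Every free row and column contains at least $p^2n/5$ squares of $A_p$.
\item For all $X,Y\subseteq[n]$, the numbers $|A_p\cap(X\times Y)|$ and $p^2|A\cap(X\times Y)|$ differ by at most $n^{15/8}$.
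\end{enumerate}
\end{clm}

\begin{proof}
A free row or column has at least $n-3k>n/4$ available squares, and they belong to $A_p$ independently. So (a) follows from Chernoff's inequality.

For (b), let $\phi=\one_{A_p}-p^2\one_A$ and
\[
Z=\sum_{x,x',y,y'}\phi(x,y)\phi(x,y')\phi(x',y)\phi(x',y')\ge0 .
\]
Two applications of Cauchy--Schwarz give $|\sum_{X\times Y}\phi|^4\le n^4Z$. Unless $x=x'$, $y=y'$, or $|x-x'|=|y-y'|$, the factor $\phi(x,y)$ is independent of the other three, and it has mean $0$. Hence $\E Z=O(n^3)$, and w.h.p.\ $Z\le n^{7/2}$.
\end{proof}

\begin{lem}\label{lem:absorb}
Assume the conclusions of Claim~\ref{clm:typical}. Let $P\subseteq A$ be a partial configuration with $m-o(n)$ queens that occupies $o(n)$ reserved diagonals. Then there is an absorber for every row $r$ and column $c$ missed by $Q\cup P$.
\end{lem}

\begin{proof}
Let $G$ be the set of squares of $A_p$ that share no diagonal with a queen of $P$. Each row and column contains $o(n)$ squares of $A_p\setminus G$. Let
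\[
X_1=\{x:(x,y)\in P\text{ and }(r,y)\in G\text{ for some }y\},
\]
so that $|X_1|\ge p^2n/6$. Put $\sigma=p^4\kappa/13$. Call a free column $y$ good if $X_1\times\{y\}$ contains at least $\sigma n$ squares of $G$, and let $Y$ be the set of free columns that are not good.

We claim that $|Y|\le2k+\kappa n/2$. Otherwise every row of $X_1$ has at least $\kappa n/2$ available squares in the columns of $Y$. By Claim~\ref{clm:typical}(b), $X_1\times Y$ would then contain at least $p^4\kappa n^2/12-o(n^2)>\sigma n^2$ squares of $G$, contrary to the definition of $Y$.

Let $X_2$ be the set of rows of those queens of $P$ that lie in good columns. Then $|X_2|\ge n-3k-\kappa n$. Starting from $c$ and exchanging the roles of rows and columns, we obtain in the same way a set $Y_3$ of at least $n-3k-\kappa n$ columns. By Claims~\ref{clm:dense} and~\ref{clm:typical}(b), there is a square $(x_2,y_3)\in G\cap(X_2\times Y_3)$. Let $(x_2,y_2)$ and $(x_3,y_3)$ be the queens of $P$ in its row and column. They are distinct because $G\cap P=\emptyset$.

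As $y_2$ is good, there are at least $\sigma n$ queens $(x_1,y_1)\in P$ with $(r,y_1),(x_1,y_2)\in G$. These two squares share a diagonal only if $(x_1,y_1)$ shares a diagonal with $(r,y_2)$, which excludes at most two queens. Only $O(1)$ further queens are excluded by requiring that $(x_1,y_1)$ differ from the queens already chosen, and that the two squares avoid the diagonals of $(x_2,y_3)$. So a suitable $(x_1,y_1)$ exists. We choose $(x_4,y_4)$ symmetrically, now avoiding the diagonals of three squares.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
Let $T$ be as in Algorithm~\ref{alg}. Lemmas~\ref{lem:spare} and~\ref{lem:random} give $\E\nu(T)\ge m-o(n)$. Since $\nu(T)\le m$, Markov's inequality shows that w.h.p.\ $\nu(T)=m-o(n)$. Fix an outcome for which this and Claim~\ref{clm:typical} hold. Start from any partial configuration $P$ of size $m-o(n)$ that occupies only lines of $T$. Then $o(n)$ absorptions are needed, and each occupies ten more reserved diagonals. Thus Lemma~\ref{lem:absorb} applies at every step, and we reach a completion of $Q$.

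To count completions, apply Lemma~\ref{lem:smooth} with $\eps\to0$ slowly. This gives a $T$-feasible $w\le(\log n)/n$ with $|w|=m-o(n)$. Keep each square $z$ with probability $w(z)\log n$, independently, and give the kept squares weight $1/\log n$. Each load has variance at most $1/\log n$. So w.h.p.\ the total weight is $m-o(n)$ and the total overload is $o(n)$. After removing the overload, Theorem~\ref{thm:kahn} shows that for some fixed $j=m-o(n)$, w.h.p.\ the kept squares contain a partial configuration of size $j$.

Any given $j$ squares are all kept with probability at most $((\log n)^2/n)^j$. Hence there are at least $n^{m-o(n)}$ partial configurations of size $j$ that occupy only lines of $T$. Each leads to a completion containing all but $o(n)$ of its queens. A given completion therefore arises from at most $2^nn^{o(n)}=n^{o(n)}$ of them.
\end{proof}

\section{Changing the size of the board}\label{sec:size}

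In this section we prove Proposition~\ref{prop:size}. We cut a large board into small ones along arithmetic progressions, in the spirit of Varnavides \cite{Varnavides}. The common difference is chosen at random, so that it is unlikely to resonate with any periodic structure of the configuration.

We use the large sieve inequality (see \cite{Montgomery}) in the following form. Let $f:[N]\to[0,1]$, and put
\[
S(t)=\sum_xf(x)e^{2\pi ixt},\qquad V(j)=\sum_{1\le r\le j,\ \gcd(r,j)=1}|S(r/j)|^2 .
\]
Then $\sum_{j\le H}V(j)\le(N+H^2)N$ for every $H\ge1$.

\begin{lem}\label{lem:sieve}
Let $0<\eps<1$, let $n$ be large in terms of $\eps$, and let $N$ be large in terms of $n$. There is a random integer $q\in[N/n,(1+\eps)N/n]$ such that, with $a$ uniform modulo $q$, every $f:[N]\to[0,1]$ satisfies
\[
\E\,\Big|\,q\sum_{x\equiv a\ (\mathrm{mod}\ q)}f(x)-\sum_xf(x)\Big|\le\eps N .
\]
\end{lem}

\begin{proof}
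Let $d=\lceil4/\eps^2\rceil$ and $D=d!$. Choose $q$ uniformly among the integers in the given interval that are $1$ modulo $D$. There are $J\ge\eps N/(2nD)$ of these, and all are at most $H=2N/n$.

For fixed $q$, the mean square over $a$ of the difference in the statement is
\[
\sum_{r=1}^{q-1}|S(r/q)|^2=\sum_{j\mid q,\ j>1}V(j).
\]
Any such divisor $j$ exceeds $d$ and is coprime to $D$, and for $j$ coprime to $D$ we have $\Prob[j\mid q]\le1/j+1/J$. Applying the large sieve to dyadic ranges, we bound the overall mean square by
\begin{align*}
\sum_{d<j\le H}\frac{V(j)}j+\frac{(N+H^2)N}J
&\le\frac{2N^2}d+8HN+\frac{(N+H^2)N}J\\
&\le N^2\Big(\frac2d+\frac{16}n+\frac{2nD}{\eps N}+\frac{8D}{\eps n}\Big)\le\eps^2N^2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:size}]
Fix a small $\eps>0$ and take $K$ from Lemma~\ref{lem:smooth}. Choose $n$ with $\qc^*(n)\ge\alpha n$, so large that $\eps n\ge1$, the error in \eqref{eq:round} is at most $\eps n$, and Lemma~\ref{lem:sieve} applies with $\eps/K$ in place of $\eps$. Let $N$ be large, and let $Q\subseteq[N]^2$ be a partial configuration with $k\le\alpha N$ queens. We will show that $\df(Q)\le53\eps N$.

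Let $T$ be the set of $4k$ lines occupied by $Q$. Since $\nu^*(T)\ge k$, there is a $T$-feasible $w\le K/N$ with $|w|\ge k-\eps N$. Take $q$ from Lemma~\ref{lem:sieve}, choose $a,a'\in[q]$ uniformly and independently, and let
\[
B=\{(a+qi,\,a'+qj):0\le i,j<n\}\subseteq[qn]^2 .
\]
We regard $B$ as an $n\times n$ board. Its lines are its non-empty intersections with the lines of $[qn]^2\supseteq[N]^2$. Call a line of $[qn]^2$ \textbf{selected} if $(a,a')$ satisfies its equation modulo $q$. Given $q$, this has probability $1/q\le n/N$, and only selected lines meet $B$. Let $T_B$ be the set of lines of $B$ that come from $T$, and put $k'=kn/N$. Then $\E|T_B|\le4k'$.

Let $w_B$ be the restriction of $qw$ to $B$. Given $q$, and given that a line $\ell$ is selected, the squares of $\ell$ that lie in $B$ form a uniformly random residue class along $\ell$. Applying Lemma~\ref{lem:sieve} to $Nw/K$ along each line of $[N]^2$, we get
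\[
\E\sum_{\ell\text{ selected}}|w_B(\ell)-w(\ell)|\le6N\cdot\frac nN\cdot\eps=6\eps n .
\]
Applying it to the row loads of $w$, we get
\[
\E\,\Big|\sum_{\text{selected rows }\ell}w(\ell)-\frac{|w|}q\Big|\le\eps n .
\]
Also $|w|/q\ge k'-2\eps n$. By Observation~\ref{obs:basic}(b),
\[
\nu^*(T_B)\ge\sum_{\text{selected rows }\ell}w(\ell)-2\sum_{\ell\text{ selected}}|w_B(\ell)-w(\ell)|,
\]
and so $\E(k'-\nu^*(T_B))_+\le15\eps n$.

Let $Q_B$ be a partial configuration on $B$ of size $\min(\nu(T_B),\lfloor k'\rfloor)$ that occupies only lines of $T_B$. By \eqref{eq:round}, $\E|Q_B|\ge k'-17\eps n$. Since $|Q_B|\le\qc^*(n)$, its deficiency is $0$. Observation~\ref{obs:basic}(c) therefore gives a weighting $v_B$ of $B$, with loads at most $1$ and vanishing on the lines of $T_B$, such that
\[
\E|v_B|\ge n+3(k'-17\eps n)-4k'=n-k'-51\eps n .
\]
Fix a value of $q$ for which this bound holds conditionally, and add up the $q^2$ weightings $v_B/q$. Every line is selected for exactly $q$ pairs $(a,a')$. So the sum has loads at most $1$, vanishes on the lines of $T$, and has total at least $N-k-51\eps N$. Discarding the rows and columns beyond $N$ loses at most $2\eps N$.
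\end{proof}

\section{Random perimeters}\label{sec:perimeters}

Here we prove Proposition~\ref{prop:tenth} by bounding the weight of a cover from below. Summing a cover along a perimeter counts each diagonal at most twice. We apply this to a rectangle formed by the lightest rows and the lightest columns, with random side lengths.

Side lengths are measured on a scale from $0$ to $90$. Consider the polygonal path with vertices
\[
(0,90),\quad(20,86),\quad(53,80),\quad(80,53),\quad(86,20),\quad(90,0).
\]
Choose one of its five segments, with respective probabilities
\[
\tfrac{18}{63},\quad\tfrac7{63},\quad\tfrac{13}{63},\quad\tfrac7{63},\quad\tfrac{18}{63},
\]
and let $(a,b)$ be a uniformly random point on it. This distribution is symmetric in $a$ and $b$, and $a+b\ge90$ always.

\begin{clm}\label{clm:polygon}
We have $\E[a+b]=110$, and for $0\le s\le90$,
\[
\E\big[(a+b-20)\one_{a\le s}\big]+(s-20)_+\Prob[a>s]\ge s .
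\]
\end{clm}

\begin{proof}
The means of $a+b$ on the five segments are $98$, $119.5$, $133$, $119.5$, $98$, which gives $\E[a+b]=110$. On $[0,20]$ the density of $a$ is $1/70$, and $a+b-20\ge70$. This proves the inequality for $s\le20$.

For $s\ge20$ the inequality says that $\Psi(s)=\E[(a+b-s)\one_{a\le s}]$ is at least $20$. On each segment $a$ has a constant density $\rho$, and $b=b(a)$ is decreasing. So $\Psi'(s)=\rho\,b(s)-\Prob[a\le s]$ is decreasing there, and it suffices to check the endpoints:
\[
\begin{array}{c|ccccc}
s&20&53&80&86&90\\\hline
63\,\Psi(s)&1404&1275.5&1289.5&1296&1260
\end{array}
\]
All of these values are at least $63\cdot20=1260$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tenth}]
Let $Q$ have $k\le n/10$ queens and put $m=n-k$, so that $4k\le4m/9$. Let $\lambda\le1$ be an optimal cover for the capacity $F_Q$. Order the free rows so that their weights are $r_1\le\dots\le r_m$, and the free columns so that their weights are $c_1\le\dots\le c_m$. Let $\Delta$ be the total weight of the free diagonals. Then
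\[
\nu^*(F_Q)=\Delta+\sum_ir_i+\sum_ic_i .
\]

Let $X$ consist of the first $\lceil am/90\rceil$ rows in this order, and $Y$ of the first $\lceil bm/90\rceil$ columns. The event $\min(|X|,|Y|)<2$ has probability $O(1/m)$. On it we set $Z=\emptyset$, which changes the expectations below by $O(1)$. Otherwise, let $Z$ be obtained from the perimeter of $X\times Y$ by deleting exactly $\lceil4m/9\rceil$ squares, including all the unavailable ones. This is possible by Observation~\ref{obs:perimeter}. Then
\[
|Z|=\frac m{45}(a+b-20)+O(1),\qquad\E|Z|=2m+O(1).
\]
Write $r(z)$ and $c(z)$ for the weights of the row and the column of $z$. Every square of $Z$ is available, and every diagonal meets $Z$ at most twice. As $\lambda$ is a cover,
\begin{equation}\label{eq:perimeter}
2\Delta\ge|Z|-\sum_{z\in Z}r(z)-\sum_{z\in Z}c(z).
\end{equation}

Let $N_i$ be the expected number of squares of $Z$ in the first $i$ rows of the order, and put $s=90i/m$. If $a\le s$, then all of $Z$ lies in these rows. If $a>s$, then each of these rows contains at least two squares of the perimeter, so together they contain at least $\frac m{45}(s-20)_+-1$ squares of $Z$. By Claim~\ref{clm:polygon}, $N_i\ge\frac m{45}s-O(1)=2i-O(1)$. Summation by parts gives
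\[
\E\sum_{z\in Z}r(z)=r_mN_m-\sum_{i<m}(r_{i+1}-r_i)N_i\le2\sum_ir_i+O(1),
\]
where we used $N_m=2m+O(1)$ and $0\le r_i\le1$. The same holds for the columns. Taking expectations in \eqref{eq:perimeter} yields $\nu^*(F_Q)\ge m-O(1)$, that is, $\df(Q)=O(1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $\gamma=\limsup_{n\to\infty}\qc^*(n)/n$. Propositions~\ref{prop:tenth} and~\ref{prop:complete} give $\liminf\qc(n)/n\ge1/10$, and hence $\gamma\ge1/10$. Propositions~\ref{prop:size} and~\ref{prop:complete} give
\[
\liminf_{n\to\infty}\frac{\qc(n)}n\ge\min\Big(\gamma,\frac14\Big).
\]
By \cite{Nielsen}, $\qc(n)\le0.216n$ for large $n$. So the minimum equals $\gamma$, and $\gamma\le0.216$. (The bound $0.241n$ of \cite{GMS} would be enough to identify the minimum.) Since $\qc(n)\le\qc^*(n)$, both $\qc(n)/n$ and $\qc^*(n)/n$ converge to $\gamma$.

Finally, let $\alpha<\gamma$. Every number in $(\alpha,\gamma)$ is admissible and less than $1/4$. By Proposition~\ref{prop:complete}, a partial configuration with $k\le\alpha n$ queens has at least $n^{n-k-o(n)}$ completions. It has at most $(n-k)!\le n^{n-k}$. \qed

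\section{Concluding remarks}

\begin{itemize}
\item The value of $\gamma$ remains open, but it is now a question about linear programs alone: any bound on $\qc^*(n)$ transfers to $\qc(n)$. Section~\ref{sec:perimeters} allows the occupied diagonals to hit the most valuable squares of every perimeter at once. This is wasteful, and we expect $\gamma$ to be well above $1/10$.

\item By Theorem~\ref{thm:main}, for fixed $\eps>0$ and large $n$, any $n$-queens configuration can be completed wherever it is placed on a board of side at least $(10+\eps)n$.

\item Although exact completion is NP-complete, \eqref{eq:round} shows that a linear program determines the size of the largest extension of any partial configuration to within $o(n)$.

\item The proof gives no useful rate of convergence, in part because it relies on the removal lemma. It would be interesting to know whether $\qc^*(n)-\qc(n)=O(n^{1-c})$ for some $c>0$.
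\end{itemize}

\end{document}
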